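\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Span}{Span}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Upper level sets of Lelong numbers via the maximum principle]{Upper level sets of Lelong numbers on projective spaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Coman and Truong on the points of $\PP^n$ where a positive closed current of bidimension $(p,p)$ and unit mass has a large Lelong number. Limits of dilations move the current to $\PP^{p+1}$. There the maximum principle on rational curves gives one inequality, from which all three theorems follow. No regularization, decomposition or intersection theory of currents is needed.
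\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $T$ is a positive closed current of bidimension $(p,p)$ on $\PP^n$, where $0<p<n$. It is normalized by
$$\|T\|=\int_{\PP^n}T\wedge\omega_n^p=1\,,$$
with $\omega_n$ the Fubini--Study form. We write $\nu(T,z)$ for its Lelong number at $z$, and
$$E^+_\alpha(T)=\{z\in\PP^n:\,\nu(T,z)>\alpha\}\,.$$

When $\alpha$ is close to $1$ this set is very constrained. For $p=1$, Coman \cite{C06} proved that a line contains $E^+_{2/3}(T)$, that a line contains all but at most one point of $E^+_{1/2}(T)$, and, if $n=2$, that a conic contains all but at most one point of $E^+_{2/5}(T)$. For $p=n-1$, Coman and Guedj \cite[Proposition 2.2]{CG09} showed that $E^+_{n/(n+1)}(T)$ lies in a hyperplane. Coman and Truong \cite{CT} treated arbitrary $p$. Their main results are the following three theorems, which we prove anew.

\begin{Theorem}\label{T:1}
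Some $p$-dimensional linear subspace of $\PP^n$ contains $E^+_{(p+1)/(p+2)}(T)$.
\end{Theorem}

At the next threshold there is a second possibility.

\begin{Theorem}\label{T:2}
Suppose that $E=E^+_{p/(p+1)}(T)$ lies in no $p$-dimensional linear subspace. Then $E$ is finite, and there is a line $L$ with $|E\setminus L|=p$.
\end{Theorem}

The third theorem involves plane conics, which may be reducible.

\begin{Theorem}\label{T:3}
Suppose that $p\geq2$ and that $E=E^+_{(3p-1)/(3p+2)}(T)$ lies in no $p$-dimensional linear subspace. Then $W=\Span(E)$ has dimension $p+1$, and
$$E\subset\bigcup_{j=1}^{N_p}\big(C_j\cup\{z_j\}\big)\,,\qquad N_p=\binom{p+2}{3}\,,$$
where each $C_j$ is a conic in a plane of $W$ and $z_j$ is a point of that plane.
\end{Theorem}

The proofs in \cite{CT} pass to bidegree $(1,1)$ by a theorem of Meo \cite{Me98}. They then descend in dimension by Siu's decomposition \cite{Siu74} and Demailly's regularization \cite{D92}, intersect currents with curves \cite{D93}, and end by applying the results of \cite{C06,CG09} recalled above. Later work in this direction includes \cite{H,CH,KY21,KY26}.

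We use none of these results. Lemma \ref{L:proj} replaces $T$ by a plurisubharmonic function $u$ on $\CC^{p+2}$. The number $1-\nu(u,x)$ bounds the logarithmic growth of $u$ in the direction $x$, so the maximum principle applied to $u$ along a rational map gives an inequality between Lelong numbers (Lemma \ref{L:poles}). Each theorem follows from explicit choices of this map and some linear algebra. In particular, the two results of \cite{C06} on lines and the result of \cite{CG09} are reproved along the way.

Several ingredients have earlier sources. Moving points by automorphisms and taking a weak limit is a device of \cite[Proposition 2.4]{CT}, and the reduction to coordinate lines and planes follows the plan of \cite[Lemmas 2.2 and 3.1]{CT}. Projection to $\PP^{p+1}$ is the classical idea behind \cite{Me98}; we carry it out with the dilations that define tangent cones. Lemma \ref{L:poles} is a form of B\'ezout's inequality for a moving rational curve. Rational normal curves are used in this way in \cite[Lemma 2.2]{CT}, and by Coskun, Lesieutre and Ottem \cite[Section 3]{CLO}, whose results contain Theorem \ref{T:1} for algebraic cycles. The quadratic transformation in Lemma \ref{L:conic} is a classical tool for multiplicities of plane curves.

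Section \ref{S:12} contains the proofs of Theorems \ref{T:1} and \ref{T:2}, together with a sharp bound for the number of points in Theorem \ref{T:2}. Section \ref{S:3} contains the proof of Theorem \ref{T:3}.

\section{Proofs of Theorems \ref{T:1} and \ref{T:2}}\label{S:12}

\subsection{Proof of Theorem \ref{T:1}}
We write $[x]$ for the point of projective space defined by a vector $x\neq0$. Points are linearly independent if their vectors are. A plurisubharmonic function $u\not\equiv-\infty$ on $\CC^{p+2}$ is \emph{log-homogeneous} if $u(\lambda z)=u(z)+\log|\lambda|$ for $\lambda\in\CC^*$. We use the following basic facts (see \cite{D93,GZ05}).

\begin{itemize}
\item[(a)] The positive closed currents of bidimension $(p,p)$ and unit mass on $\PP^n$ form a weakly compact set, preserved by automorphisms. Lelong numbers are biholomorphic invariants, and $\nu(R,z)\geq\limsup\nu(R_j,z_j)$ if $R_j\to R$ and $z_j\to z$.
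\item[(b)] A positive closed current $S$ of bidegree $(1,1)$ and unit mass on $\PP^{p+1}$ has a log-homogeneous potential $u$ on $\CC^{p+2}$, and $\nu(u,x)=\nu(S,[x])$ for $x\neq0$.
\item[(c)] A plurisubharmonic function satisfies $u(x+z)\leq\nu(u,x)\log|z|+O(1)$ as $z\to0$.
\end{itemize}

\begin{Lemma}\label{L:proj}
For every linear map $A:\CC^{n+1}\to\CC^{p+2}$ there is a log-homogeneous function $u$ on $\CC^{p+2}$ such that $\nu(u,Ax)\geq\nu(T,[x])$ whenever $Ax\neq0$.
\end{Lemma}

\begin{proof}
If $B$ is an endomorphism of $\CC^{n+1}$, then $B+\varepsilon I$ defines an automorphism of $\PP^n$ for small $\varepsilon>0$. For a current $R$ as in (a), let $R_B$ be a weak limit point of $(B+\varepsilon I)_\star R$ as $\varepsilon\to0$. By (a), $R_B$ has unit mass and
\begin{equation}\label{e:usc}
\nu(R_B,[Bx])\geq\nu(R,[x])\quad\text{ if }Bx\neq0\,.
\end{equation}
Regard $\CC^{p+2}$ as a subspace of $\CC^{n+1}$, and put $R=T_A$. By \eqref{e:usc} and (b), it suffices to move $R$ into $\PP^{p+1}$ without lowering its Lelong numbers there. We do this one dimension at a time.

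Suppose that $n>p+1$, and let $H\supset\PP^{p+1}$ be a hyperplane. Denote by $\tau$ the Euclidean trace measure of $R$ on $\PP^n\setminus H\equiv\CC^n$. Almost every point $o$ satisfies $\tau(\{|z-o|<r\})=O(r^{2n})=o(r^{2p})$ as $r\to0$, by Lebesgue's differentiation theorem. Take such a point as the origin, and let $B$ be the linear projection onto $H$ from $o$. Then $B+\varepsilon I$ acts on $\CC^n$ as the dilation by $\rho=(1+\varepsilon)/\varepsilon$. So the trace measure of $(B+\varepsilon I)_\star R$ gives the ball of radius $r$ the mass
$$\rho^{2p}\,\tau(\{|z|<r/\rho\})\longrightarrow0\quad\text{ as }\varepsilon\to0\,.$$
Hence $R_B$ is supported in $H$. If $f$ is a local equation of $H$ then $fR_B=\bar fR_B=0$, since $R_B$ has measure coefficients. As $R_B$ is closed, $df\wedge R_B=d\bar f\wedge R_B=0$ as well. Thus $R_B$ is a positive closed current of unit mass on $H\equiv\PP^{n-1}$. By \eqref{e:usc}, $\nu(R_B,z)\geq\nu(R,z)$ for $z\in H$. After $n-p-1$ such steps we reach $\PP^{p+1}$.
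\end{proof}

Given a log-homogeneous function $u$, we set
$$\delta(x)=1-\nu(u,x)\,,\quad x\neq0\,.$$
This number depends only on $[x]$. By (c), for bounded $z$ and $\lambda\to\infty$,
\begin{equation}\label{e:growth}
u(z+\lambda x)=\log|\lambda|+u(x+z/\lambda)\leq\delta(x)\log|\lambda|+O(1)\,.
\end{equation}

\begin{Lemma}\label{L:poles}
Let $\CC^{p+2}=V\oplus\CC y_1\oplus\dots\oplus\CC y_m$, let $x_1,\dots,x_N\in V\setminus\{0\}$, with repetitions allowed, and let $k\geq1$ be an integer. Assume that every $w$ in some nonempty open subset of $V$ is the limit at infinity of $t^kF(t)$ for a map
$$F(t)=\sum_{i=1}^N\frac{\lambda_i\,x_i}{t-a_i}\,,\qquad\lambda_i\in\CC^*,\quad a_i\in\CC\ \text{distinct}.$$
Then
$$\frac1k\sum_{i=1}^N\delta(x_i)+\sum_{j=1}^m\delta(y_j)\geq1\,.$$
\end{Lemma}

\begin{proof}
Since $u$ is finite almost everywhere, we can choose $w$ in the given open set and $\mu_j\in\CC^*$ with $u(w+\sum\mu_jy_j)>-\infty$. Take the corresponding $F$ and distinct numbers $b_j\notin\{a_1,\dots,a_N\}$, and put
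$$G(t)=F(t)+\sum_{j=1}^m\frac{\mu_j\,y_j}{(t-b_j)^k}\,,$$
$$v(t)=u(G(t))+\sum_{i=1}^N\delta(x_i)\log|t-a_i|+k\sum_{j=1}^m\delta(y_j)\log|t-b_j|\,.$$
By \eqref{e:growth}, $v$ is bounded above near the poles of $G$. So it extends to a subharmonic function on $\CC$, possibly $\equiv-\infty$. With $s=\sum\delta(x_i)+k\sum\delta(y_j)$ we have
$$v(t)=u(t^kG(t))+(s-k)\log|t|+o(1)\quad\text{ as }t\to\infty\,.$$
The map $t^kG(t)$ is holomorphic at $\infty$, with value $w+\sum\mu_jy_j$. Hence $u(t^kG(t))$ is subharmonic near $\infty$ and finite at $\infty$. It is therefore bounded above near $\infty$, and $v\not\equiv-\infty$. If $s<k$ then $v\to-\infty$ at infinity, against the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $z_1,\dots,z_{p+2}\in\PP^n$ be linearly independent. Apply Lemma \ref{L:proj} to a map $A$ that sends their vectors to a basis $y_1,\dots,y_{p+2}$ of $\CC^{p+2}$. Lemma \ref{L:poles}, with $V=0$, $N=0$ and $k=1$, gives $\sum\delta(y_j)\geq1$. Hence
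$$\sum_{j=1}^{p+2}\nu(T,z_j)\leq p+1\,,$$
and the points cannot all belong to $E^+_{(p+1)/(p+2)}(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
By a \emph{relation of length $N$ and rank $r$} we mean an identity $\sum_{i=1}^N\lambda_ix_i=0$ with all $\lambda_i\neq0$, where the nonzero vectors $x_i$ span a vector space $V$ of dimension $r$. Repetitions are allowed. Given such a relation in $\CC^{p+2}$, we have
$$\lim_{t\to\infty}t^2\sum_{i=1}^N\frac{\lambda_ix_i}{t-a_i}=\sum_{i=1}^Na_i\lambda_ix_i\,.$$
These limits fill an open subset of $V$ as the distinct numbers $a_i$ vary. So if $y_1,\dots,y_{p+2-r}$ is a basis of a complement of $V$, Lemma \ref{L:poles} gives
\begin{equation}\label{e:half}
\frac12\sum_{i=1}^N\delta(x_i)+\sum_{j=1}^{p+2-r}\delta(y_j)\geq1\,.
\end{equation}

The next proposition serves for both Theorem \ref{T:2} and Theorem \ref{T:3}. From now on we use the same letter for a point and for a vector representing it.

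\begin{Proposition}\label{P:rel}
Let $0<c\leq2/(p+3)$, and suppose that $E=E^+_{1-c}(T)$ lies in no $p$-dimensional linear subspace. Then:

(i) $W=\Span(E)$ has dimension $p+1$. If $W$ is identified with $\PP^{p+1}$, there is a log-homogeneous $u$ with $\nu(u,\cdot)\geq\nu(T,\cdot)$ on $W$. In particular $\delta<c$ on $E$.

(ii) Every relation of length $N$ and rank $r$ among points of $E$ satisfies
$$N>2r-2\Big(p+2-\frac1c\Big)\,.$$
\end{Proposition}

\begin{proof}
(i) Suppose that $E$ contains $p+3$ linearly independent points. Choose $A$ sending their vectors to $p+3$ nonzero vectors that span $\CC^{p+2}$ and have sum $0$. Lemma \ref{L:proj} and \eqref{e:half} give $(p+3)c/2>1$, a contradiction. So $\dim W=p+1$. To obtain $u$, apply Lemma \ref{L:proj} to a linear projection onto $W$.

(ii) Since $E$ spans $W$, we can take the $y_j$ in \eqref{e:half} from $E$. This gives $(N/2+p+2-r)\,c>1$.
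\end{proof}

In the situation of Proposition \ref{P:rel} we fix this function $u$ and a basis $e_1,\dots,e_{p+2}$ of $\CC^{p+2}$ taken from $E$. The \emph{support} of a point of $W$ is the set of indices of its nonzero coordinates. A point of $E$ whose support has $r$ elements gives a relation of length $r+1$ and rank $r$.

\begin{proof}[Proof of Theorem \ref{T:2}]
Take $c=1/(p+1)\leq2/(p+3)$. By Proposition \ref{P:rel}, all relations in $E$ satisfy $N>2r-2$. So the support of a point of $E$ has at most two elements.

Suppose that $x,y\in E$ have different two-element supports. If these are disjoint, adding the two relations gives $(N,r)=(6,4)$. If not, we may write $x=e_1+\alpha e_2$ and $y=e_1+\beta e_3$, and the relation $x-y-\alpha e_2+\beta e_3=0$ has $(N,r)=(4,3)$. Both cases are impossible. After relabeling, we conclude that
$$E\setminus L=\{e_3,\dots,e_{p+2}\}\,,\quad\text{ where }L=\Span(\{e_1,e_2\})\,.$$

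It remains to bound $|E\cap L|$. Let $x_1,\dots,x_N$, $N\geq2$, be distinct points of $E\cap L$, and put $V=\CC e_1\oplus\CC e_2$. If $w\in V$ lies on none of the lines $\CC x_i$, complete it to a basis $w,w'$ of $V$. Then $x_i$ is proportional to $a_iw+w'$, with distinct $a_i$. The map
$$F(t)=\frac{tw+w'}{(t-a_1)\cdots(t-a_N)}$$
has the form required in Lemma \ref{L:poles}, with $k=N-1$. Hence
$$\frac{Nc}{N-1}+\sum_{j=3}^{p+2}\delta(e_j)>1=(p+1)c\,,$$
which implies
\begin{equation}\label{e:count}
\frac{c}{N-1}>\eta:=\sum_{j=3}^{p+2}\Big(\nu(T,e_j)-\frac{p}{p+1}\Big)\,.
\end{equation}
Since $\eta>0$, this bounds $N$.
\end{proof}

\subsection{Remarks}
Examples in \cite[Section 2.3]{CT} show that the thresholds in Theorems \ref{T:1} and \ref{T:2} cannot be lowered. Inequality \eqref{e:count} makes the finiteness in Theorem \ref{T:2} effective:
$$|E\cap L|<1+\frac{1}{(p+1)\eta}\,.$$
This bound is best possible. Indeed, for every $k\geq2$ and $0<\varepsilon<1/(k-1)$, the current $T_4$ of \cite[Section 2.3]{CT} has $|E\cap L|=k$ and $(p+1)\eta=\varepsilon$.

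\section{Proof of Theorem \ref{T:3}}\label{S:3}

Let $p$ and $E$ be as in Theorem \ref{T:3}, and put $c=3/(3p+2)$. Then $1/c=p+2/3$, and $c\leq2/(p+3)$ because $p\geq2$. Proposition \ref{P:rel} shows that $\dim W=p+1$ and that all relations in $E$ satisfy $N>2r-8/3$, that is,
\begin{equation}\label{e:rel}
N\geq2r-2\,.
\end{equation}
We keep the function $u$ and the basis $e_1,\dots,e_{p+2}$ fixed after that proposition. By \eqref{e:rel}, the support of a point of $E$ has at most three elements. So $E$ is covered by the $N_p$ coordinate planes of $W$.

Consider one of them, say $P=\Span(\{e_1,e_2,e_3\})$, and let $\Delta$ be the union of its three coordinate lines. Our first lemma is weaker than Coman's theorem on conics, since it ignores the points on $\Delta$. The second makes up for this.

\begin{Lemma}\label{L:conic}
The set $Z=(E\cap P)\setminus\Delta$ is contained in the union of a conic in $P$ and a point of $P$.
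\end{Lemma}

\begin{proof}
The map $\sigma(z_1,z_2,z_3)=(1/z_1,1/z_2,1/z_3)$ induces an involution of $P\setminus\Delta$ that sends lines into conics. So it suffices to show that a line contains all but at most one point of $\sigma(Z)$.

If this fails, then $\sigma(Z)$ contains four points no three of which are collinear. To see this, take three non-collinear points of $\sigma(Z)$. Either a fourth point lies off the sides of this triangle, or two further points lie on different sides. In the latter case, discard the vertex common to these two sides.

Call the four points $\sigma(x_1),\dots,\sigma(x_4)$. The conics through them form a pencil with no base point on $\Delta$. Hence all but finitely many of its members are smooth and meet $\Delta$ in six distinct points. For $w$ in a nonempty open subset of $\CC^3$, the point $\sigma(w)$ lies on such a member and is not a base point. Parametrize this conic by a triple $g=(g_1,g_2,g_3)$ of quadratic polynomials with $t^{-2}g(t)\to\sigma(w)$ at infinity. Let $a_i$ be the parameter of $\sigma(x_i)$, and set
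$$F(t)=\frac{1}{(t-a_1)\cdots(t-a_4)}\left(\frac1{g_1(t)},\frac1{g_2(t)},\frac1{g_3(t)}\right).$$
Then $t^6F(t)\to w$, and $F$ has ten simple poles. Its residue at $a_i$ is a multiple of $x_i$, and its residues at the two roots of $g_j$ are multiples of $e_j$. Lemma \ref{L:poles}, with $k=6$ and with $e_4,\dots,e_{p+2}$ as the vectors $y_j$, gives
$$1<\Big(\frac{10}{6}+p-1\Big)\,c=1\,,$$
a contradiction.
\end{proof}

\begin{Lemma}\label{L:rich}
If no two lines of $P$ cover $E\cap P$, then $E\subset P\cup\{e_4,\dots,e_{p+2}\}$.
\end{Lemma}

\begin{proof}
We claim that every $x\in P$ is a combination, with nonzero coefficients, of three linearly independent points of $E\cap P$. Equivalently, there are three non-collinear points of $(E\cap P)\setminus\{x\}$ on distinct lines through $x$. By hypothesis we can find three points on distinct lines through $x$. If they lie on a line $\ell$, take a point $x'\in E\cap P$ outside $\ell\cup\{x\}$. The line joining $x$ to $x'$ misses at least two of the three points, and these two together with $x'$ prove the claim.

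Now let $y\in E\setminus P$. Write $y=x+y'$, where $x\in\CC e_1\oplus\CC e_2\oplus\CC e_3$ and $y'$ is a combination of $m\geq1$ of the vectors $e_4,\dots,e_{p+2}$ with nonzero coefficients. If $x\neq0$, the claim gives a relation with $(N,r)=(m+4,m+3)$, contrary to \eqref{e:rel}. So $y=y'$. Add to this relation the one that the claim provides for the point $e_1$. The sum has $(N,r)=(m+5,m+3)$, so \eqref{e:rel} forces $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
If in each of the $N_p$ coordinate planes two lines cover the points of $E$, we take these pairs of lines as the conics $C_j$, and we choose the points $z_j$ arbitrarily in their planes. Otherwise, after relabeling, Lemmas \ref{L:conic} and \ref{L:rich} give
$$E\subset C\cup\{z\}\cup\Delta\cup\{e_4,\dots,e_{p+2}\}\,,$$
with a conic $C\subset P$ and a point $z\in P$. Take $C_1=C$ and $z_1=z$. Two more conics cover $\Delta$, and $p-1$ plane conics in $W$ cover $e_4,\dots,e_{p+2}$. This makes $p+2$ conics in all, and $p+2\leq N_p$ since $p\geq2$. The remaining conics and points can be chosen arbitrarily.
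\end{proof}

\end{document}
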